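# Wild Attractors of Rational Maps.

Claude

*Autonomous unpublished manuscript*

## §1. Introduction.

Milnor [Mi] proposed to describe a dynamical system through the limit sets $\omega(z)$ of its Lebesgue typical orbits. For smooth interval maps with non-flat critical points, the only such sets other than cycles, cycles of intervals and adding machines are the *wild attractors*. They are minimal Cantor sets containing a critical point [L3], and they have zero length [SV]. They do occur when the critical point has high order [BKNS], but not for an S-unimodal map with a quadratic critical point [L4].

Much less is known for a rational map $f$. Unless the Julia set $J$ is the whole sphere and $f$ is ergodic, a typical orbit in $J$ converges to the postcritical set [L1], and even to the limit sets of the recurrent critical points [BMO]. Finer statements have relied on a *puzzle*, usually built from invariant rays and equipotentials. In this way McMullen proved that cubic polynomial Cantor Julia sets have zero area (see [BH]). Lyubich [L2] and Shishikura proved the same for the Julia set of any quadratic polynomial which has no irrationally indifferent cycle and is not infinitely renormalizable. No construction of a puzzle is known for a general rational map (compare [CDKS]).

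In this paper we prove the complex counterparts of the three theorems from [L3], [SV] and [L4] quoted above, for an arbitrary rational map $f$ of degree $d\ge 2$.

A set $\Lambda$ is called *invariant* if $f(\Lambda)\subset\Lambda$. A compact set, connected or not, is *full* if its complement in the sphere is non-empty and connected. Every totally disconnected compact set is full. A compact invariant set $\Lambda$ is *tame* if each partition of $\Lambda$ into finitely many closed sets can be refined to a partition into closed sets $\Lambda_i$, $i\in\mathbf Z/p\mathbf Z$, with $f(\Lambda_i)\subset\Lambda_{i+1}$. Otherwise it is *wild*. A totally disconnected tame set is either a cycle or an *adding machine*. In general, $f$ acts in one of these two ways on the components of a tame set.

**Theorem 1.1.** *For almost every $z\in J$ such that $\omega(z)$ is full and wild:*

1. *The set $\omega(z)$ is a minimal Cantor set.*
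2. *It has zero area.*
3. *It contains at least two critical points, counted with multiplicity.*

*In particular $\omega(z)=\omega(c)$ for a recurrent critical point $c$, and at most $d-1$ such sets occur.*

The last two assertions rest on a statement about individual Cantor sets.

**Theorem 1.2.** *Let $\Lambda\subset J$ be a minimal Cantor set which is not an adding machine. Then:*

1. *The set $\Lambda$ has zero area, whatever the number and the orders of its critical points.*
2. *If $\Lambda$ contains exactly one critical point, and this point is simple, then $\{z:\omega(z)=\Lambda\}$ has zero area.*

**Corollary 1.3.** *Suppose that for each critical point $c\in J$ the set $\omega(c)$ is totally disconnected and contains no adding machine. Suppose also that the recurrent critical points in $J$ are simple and have pairwise distinct limit sets. Then either $J$ has zero area, or $J$ is the sphere and $f$ is ergodic.*

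For example, $J$ has zero area for every quadratic rational map with an attracting cycle whose other critical point has as its limit set a minimal Cantor set other than an adding machine.

**Remark 1.** The two theorems make no assumption on the Fatou set, on indifferent cycles, or on the critical points outside the set considered. The orbits of those critical points may even be dense.

**Remark 2.** Adding machines must be excluded. Avila and Lyubich [AL] found quadratic polynomials for which an adding machine attracts a set of positive area.

**Remark 3.** We do not treat limit sets which separate the sphere, and we do not construct wild attractors. Nor do we decide whether an adding machine can itself have positive area. That is a case of a question of Lim [Li].

The proof is organized as follows. In §2 we cover $\Lambda$ by arbitrary disks and define *pieces* as the components of the set of points which stay in these disks for a given time. They are nested like puzzle pieces, but the maps between them are not proper. In §3 we bound the hyperbolic area of deep pieces. The use of the Gauss–Bonnet formula on punctured spheres comes from Ye's proof of Sullivan's theorem [Y]; see also [P], [Li]. We combine it with a pigeonhole argument like the "smallest interval" argument of real dynamics [MS].

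In §4 we show that the lack of properness costs only a bounded Dirichlet integral, and deduce that the pieces shrink. Lemma 4.2 there plays the part that the Covering Lemma plays for polynomials in [KL], [KS], [QY]. A proof of the Covering Lemma itself by hyperbolic area has been given by Drach [D].

The first part of Theorem 1.2 is proved in §5. The second is proved in §6, where the pieces are already proper and we follow Branner, Hubbard, Yoccoz and McMullen [BH], [H], [L2]. In §7 we prove Theorem 1.1 and the Corollary. Some standard function theory is collected in the Appendix.

We write $f^n$ for the iterates of $f$. The letter $A$ denotes various constants which depend only on $f$, on the neighborhoods fixed in the text, and on the displayed arguments.

## §2. Pieces.

In §§2–4 the set $\Lambda\subset J$ is compact, invariant and full. After a Möbius conjugacy $\infty\notin\Lambda$, so that $\Lambda$ contains no pole of $f$.

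A *disk neighborhood* of $\Lambda$ is a finite union $N\supset\Lambda$ of bounded Jordan domains with disjoint closures, such that $\overline N$ contains no pole. Since $\Lambda$ is full, every neighborhood of $\Lambda$ contains a disk neighborhood. Fix one, and set
$$N_m=\{z:\ f^k(z)\in N\ \text{ for }\ 0\le k\le m\}.$$

A *piece of depth $m$* is a component of $N_m$. The one containing $x$ is denoted by $U_m(x)$. If two pieces meet, then the deeper one lies in the other. The intersection of a piece with $\Lambda$ is open and closed in $\Lambda$.

The *chain* of $U=U_m(x)$ is the sequence
$$U^k=U_{m-k}(f^kx),\qquad 0\le k\le m .$$
It depends only on $U$, and $f(U^k)\subset U^{k+1}$. Let $\operatorname{mult}_k(U)$ be the largest number of the pieces $U^0,\dots,U^{k-1}$ which have a common point.

**Lemma 2.1.**

1. *Every piece is simply connected.*
2. *If $\operatorname{mult}_k(U)\le M$, then each of the maps $f^i|U$, $i\le k$, is at most $D(M)$-to-one, where $D(M)=d^{(2d-2)(M+1)}$.*
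3. *The largest radius of a disk centered on $J$ and contained in $N_m$ tends to zero as $m\to\infty$.*

**Proof.** For the first assertion use induction on the depth. Let $\gamma$ be a Jordan curve in a piece $U$ of depth $m\ge1$. Its interior $G$ lies in $N$, where $f$ has no poles. Since $f(\gamma)$ lies in the simply connected domain $U^1$, the argument principle gives $f(G)\subset U^1$. Hence $G\subset U$.

If $U^i$ contains no critical value, then $f$ is injective on $U^{i-1}$, because $U^i$ is simply connected. At most $(2d-2)(M+1)$ of the pieces $U^1,\dots,U^k$ contain a critical value. This proves the second assertion.

If the third one failed, some disk centered on $J$ would have all its iterates in $N$, contrary to Montel's theorem. ∎

Let $V$ be a piece of depth $m$, and let $x$ be a point whose orbit stays in $N$. If $k\ge0$ is the first time with $f^kx\in V$, we call $U_{m+k}(x)$ the *entry domain* of $x$ to $V$. If $x\in V$ and $k\ge1$ is the first positive such time, we call $U_{m+k}(x)$ a *return domain* of $V$, with return time $k$.

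**Lemma 2.2.** *In both cases, for $U=U_{m+k}(x)$, the pieces $U^0,\dots,U^{k-1}$ are pairwise disjoint. They are also disjoint from $V$, except for $U^0$ in the case of a return domain.*

**Proof.** For $i<k$ the piece $U^i$ is deeper than $V$. If it meets $V$, then it lies in $V$, and $f^ix\in V$. This gives the second assertion. If $U^i$ meets $U^j$ with $i<j<k$, then $U^i\subset U^j$. Hence $f^{i+k-j}x\in U^k=V$ with $0<i+k-j<k$, which is impossible. ∎

In particular all points of a return domain have the same first return time, and distinct return domains of $V$ are disjoint.

Call $\Lambda$ *almost minimal* if every orbit in $\Lambda$ meets every non-empty open and closed subset of $\Lambda$. Every point of $\Lambda$ then visits infinitely often each piece that meets $\Lambda$. The *itinerary* of a point is the sequence of components of $N$ visited by its orbit. Call $N$ *aperiodic* if no point of $\Lambda$ has a periodic itinerary. Any smaller disk neighborhood is then aperiodic too.

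**Lemma 2.3.** *If $\Lambda$ is almost minimal and wild, then it has an aperiodic disk neighborhood.*

**Proof.** Suppose that some $x\in\Lambda$ has an itinerary of least period $p$. For $y\in\Lambda$ and any $m$, the orbit of $x$ enters $U_m(y)$. So the itinerary of $y$ is one of the $p$ shifts of the itinerary of $x$. This divides $\Lambda$ into $p$ closed sets which are permuted cyclically, each lying in a component of $N$. If this happened for all $N$, then $\Lambda$ would be tame. ∎

Let $r(V)$ be the least return time to $V$ of a point of $\Lambda\cap V$.

**Lemma 2.4.** *Let $\Lambda$ be almost minimal and $N$ aperiodic. There are pieces $V_0\supset V_1\supset\cdots$ meeting $\Lambda$, of depths $0=m_0<m_1<\cdots$, such that, with $p_n=m_{n+1}-m_n$,*
$$(V_{n+1})^{p_n}=V_n,\qquad \operatorname{mult}_{p_n}(V_{n+1})\le2,\qquad r(V_{n+2})\ge p_{n+1}\ge 2m_n. \tag{2-1}$$

**Proof.** Fix $y\in\Lambda$ and put $V_0=U_0(y)$. Given $V_n\ni y$, let $W$ be the return domain of $V_n$ containing $y$, and let $q$ be its return time. If all returns of $y$ to $V_n$ were in $W$, the itinerary of $y$ would have period $q$. So there is a first $k\ge q$ with $f^ky\in V_n\setminus W$. Let $R$ be the return domain containing $f^ky$, with return time $q'$.

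Define $V_{n+1}$ to be the entry domain of $y$ to $R$. Then $p_n=k+q'\ge2r(V_n)$, and the first two assertions follow from Lemma 2.2.

For $0<i<p_n$ the piece $(V_{n+1})^i$ is disjoint from $V_{n+1}$. For $i\le k$ this is Lemma 2.2 for the entry domain. For $i>k$ the piece is even disjoint from $V_n$. Therefore $r(V_{n+1})\ge p_n$, and so $p_{n+1}\ge2p_n$. It follows that $m_n=p_0+\dots+p_{n-1}\le p_n\le p_{n+1}/2$. ∎

## §3. Hyperbolic area.

Let $\rho_U$ denote the density of the hyperbolic metric of a domain $U$. Fix a finite invariant set $X$ with at least three points. The sets $X_m=f^{-m}(X)$ increase with $m$. Let $\sigma_m$ be the hyperbolic density of $\widehat{\mathbf C}\setminus X_m$. Unless stated otherwise, integrals are taken with respect to plane area.

**Lemma 3.1.** *Let $m\ge1$, and let $U$ be a piece of depth at least $2m$ with $\operatorname{mult}_{2m}(U)\le M$. Then*
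$$\int_U\sigma_m^2\le A(M).$$

**Proof.** Let $Y$ consist of $X$ and the first $2m$ images of all the critical points. Let $\tau$ be the hyperbolic density of $\widehat{\mathbf C}\setminus Y$. By the Gauss–Bonnet formula,
$$\int\tau^2=2\pi(\#Y-2)\le 2\pi(\#X+4d)\,m .$$

Let $m\le k<2m$. The map $f^k:\widehat{\mathbf C}\setminus f^{-k}Y\to\widehat{\mathbf C}\setminus Y$ is a covering, and $f^{-k}Y\supset X_k\supset X_m$. The Schwarz lemma gives $\sigma_m\le(\tau\circ f^k)\,|(f^k)'|$. By Lemma 2.1.2,
$$\int_U\sigma_m^2\le D(M)\int_{U^k}\tau^2 .$$
Add these $m$ inequalities. Each point lies in at most $M$ of the pieces $U^k$, so
$$m\int_U\sigma_m^2\le D(M)\,M\cdot2\pi(\#X+4d)\,m. \qquad∎$$

**Lemma 3.2.** *Let $Z\subset N$ be compact, and let $V$ be a piece of depth $m$. If $z\in V\setminus X_m$ and $f^kz\in Z$ for $0\le k\le m$, then*
$$\rho_V(z)\le A(Z)\,\sigma_m(z).$$

**Proof.** Let $\phi:\mathbf D\to\widehat{\mathbf C}\setminus X_m$ be a universal covering with $\phi(0)=z$. The maps $f^k\circ\phi$, $k\le m$, omit $X$ and send $0$ into $Z$. By Montel's theorem the holomorphic maps of $\mathbf D$ which omit $X$ are equicontinuous. So there is an $r=r(Z)>0$ such that all the $f^k\circ\phi$, $k\le m$, send the disk $\mathbf D_r$ of radius $r$ into $N$. Thus $\phi(\mathbf D_r)\subset V$, and $\rho_V(z)\le\sigma_m(z)/r$ by the Schwarz lemma. ∎

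## §4. A priori bounds.

Fix a second disk neighborhood $N'$ with $\overline{N'}\subset N$. Fix also a Lipschitz function $\chi$ with values in $[0,1]$ and compact support in $N$, equal to $1$ on $\overline{N'}$. Pieces still refer to $N$. The capacity $\operatorname{cap}(C,U)$ of a continuum $C$ in a domain $U$ is defined in the Appendix.

**Lemma 4.1.** *Let $U$ be a piece of depth $m\ge k$ with $\operatorname{mult}_k(U)\le M$. Let $C\subset U$ be a continuum with $f^i(C)\subset\overline{N'}$ for $0\le i<k$. Then*
$$\operatorname{cap}(C,U)\le A(M)\,\bigl(1+\operatorname{cap}(f^kC,U^k)\bigr).$$

**Proof.** Let $u$ be a test function for $(f^kC,U^k)$. On $U$ put
$$w=\min\,(\chi,\ \chi\circ f,\ \dots,\ \chi\circ f^{k-1},\ u\circ f^k).$$
Then $w=1$ on $C$.

Let $z$ be a limit of points of $U$ at which $w>0$. Then $f^iz\in\operatorname{supp}\chi\subset N$ for $i<k$, and $f^kz\in\operatorname{supp}u\subset U^k$. Hence $z\in N_m\cap\overline U=U$. So $w$ has compact support in $U$, and it is a test function for $(C,U)$.

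Almost everywhere $\nabla w$ is the gradient of one of the functions in the minimum. By Lemma 2.1.2 and the conformal invariance of the Dirichlet integral,
$$\int_U|\nabla w|^2\le D(M)\Bigl(\sum_{i<k}\int_{U^i}|\nabla\chi|^2+\int|\nabla u|^2\Bigr)\le D(M)\Bigl(M\int|\nabla\chi|^2+\int|\nabla u|^2\Bigr).\qquad∎$$

**Lemma 4.2.** *Let $V$ be a piece of depth $m\ge1$, and let $L\subset V$ be a piece of depth at least $2m$ with $\operatorname{mult}_{2m}(L)\le3$. Let $C\subset L$ be a continuum with $f^k(C)\subset\overline{N'}$ for $0\le k\le m$. Then*
$$\operatorname{cap}(C,V)\le A\,\bigl(1+\sqrt{\operatorname{cap}(C,L)}\,\bigr).$$

**Proof.** We may assume that $C$ is not a point. Let $u$ be the potential of $(C,L)$, defined on the annulus between $C$ and $\partial L$.

Let $h$ be the continuous function on $\overline N$ which is $1$ on $\overline{N'}$, is $0$ on $\partial N$, and is harmonic in between. It is superharmonic in $N$, and $Z=\{h\ge1/2\}$ is a compact subset of $N$. For $k\le m$ the function $h\circ f^k$ is superharmonic and non-negative in $L$, and equals $1$ on $C$. Hence $u\le h\circ f^k$.

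It follows that the first $m$ iterates of the set $S=\{1/2<u<1\}$, and $S$ itself, lie in $Z$. By Lemmas 3.2 and 3.1,
$$\int_S\rho_V^2\le A\int_L\sigma_m^2\le A .$$

Let $\ell(t)$ be the hyperbolic length in $V$ of the curve $\{u=t\}$. By the coarea formula and the Cauchy–Schwarz inequality,
$$\int_{1/2}^1\ell(t)\,dt=\int_S\rho_V\,|\nabla u|\le A\sqrt{\operatorname{cap}(C,L)} .$$
So $C$ is surrounded by a Jordan curve $\gamma\subset V$ of hyperbolic length $\ell\le A\sqrt{\operatorname{cap}(C,L)}$.

Let $G\subset V$ be the interior of $\gamma$. Use the test function $\max(0,\,1-\operatorname{dist}(\cdot,G))$, where the distance is hyperbolic in $V$. Its Dirichlet integral is at most the hyperbolic area of the $1$-neighborhood of $\gamma$. That neighborhood is covered by at most $\ell+1$ hyperbolic disks of radius $2$. ∎

**Lemma 4.3.** *Given $K$ and $\epsilon>0$, there is an $s$ with the following property. If a continuum $C$ meets $J$, lies in a piece $U$ of depth at least $s$, and has $\operatorname{cap}(C,U)\le K$, then $\operatorname{diam}C<\epsilon$.*

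**Proof.** If $\operatorname{diam}C\ge\epsilon$, then by (A-1) the piece $U$ contains a disk of definite radius centered on $J$. Now use Lemma 2.1.3. ∎

Call a continuum *confined* if it meets $\Lambda$ and all its iterates, including itself, lie in $\overline{N'}$. A confined continuum lies in every piece that it meets, and its image is confined.

**Lemma 4.4.** *If $\Lambda$ is almost minimal and $N$ is aperiodic, then every confined continuum is a point.*

**Proof.** Take the pieces $V_n$ of Lemma 2.4. Let $\kappa_n$ be the supremum of $\operatorname{cap}(C,V_n)$ over all confined continua $C\subset V_n$. Then $\kappa_0\le\int|\nabla\chi|^2$. By (2-1) and Lemma 4.1,
$$\kappa_{n+1}\le A(1+\kappa_n). \tag{4-1}$$
In particular every $\kappa_n$ is finite.

Let $n\ge1$, let $C\subset V_n$ be confined, and let $L$ be the entry domain to $V_{n+2}$ of a point of $C\cap\Lambda$. By Lemmas 2.2 and 4.1 and by (4-1),
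$$\operatorname{cap}(C,L)\le A(1+\kappa_{n+2})\le A(1+\kappa_n).$$

The chain of $L$ begins with pairwise disjoint pieces. These are followed by the first $p_{n+1}\ge2m_n$ pieces of the chain of $V_{n+2}$. Hence $\operatorname{mult}_{2m_n}(L)\le3$, and Lemma 4.2 applies to $L\subset V_n$. Taking the supremum over $C$, we get
$$\kappa_n\le A\,(1+\sqrt{\kappa_n}\,),$$
with $A$ independent of $n$. So the sequence $\kappa_n$ is bounded.

Now let $C$ be any confined continuum, and let $L_n$ be the entry domain to $V_n$ of a point of $C\cap\Lambda$. By Lemma 4.1 the capacities $\operatorname{cap}(C,L_n)$ are bounded, while the depths of the $L_n$ tend to infinity. By Lemma 4.3, $C$ is a point. ∎

Let $P_m$ denote the union of the pieces of depth $m$ which meet $\Lambda$. There are finitely many such pieces, since $\Lambda$ is compact.

**Lemma 4.5.** *An almost minimal wild set $\Lambda$ is a minimal Cantor set. It has an aperiodic disk neighborhood, containing no critical points outside $\Lambda$, such that:*

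1. *The largest diameter of a piece of $P_m$ tends to zero.*
2. *For some $b$, every piece $U\subset P_{b+1}$ of depth greater than $b$ is mapped properly onto $U^1$ and contains at most one critical point.*

**Proof.** Choose $N$ by Lemma 2.3, and choose $N'$ so that it contains no critical points outside $\Lambda$. The components of $\Lambda$ are confined, so they are points. Thus the open and closed sets form a base for the topology of $\Lambda$, and $\Lambda$ is minimal. It is not a cycle, so it is a Cantor set.

The required neighborhood is $N'$, and from now on pieces refer to it. If the first assertion failed, the closures of suitable pieces would converge in the Hausdorff metric to a non-degenerate confined continuum.

The components of the preimage of a small set are small. So we can choose $b$ such that, for every $x\in\Lambda$, the component of $f^{-1}U_b(fx)$ containing $x$ lies in $N'$ and contains at most one critical point. Let $U\subset U_{b+1}(x)$ have depth $m>b$. The component of $f^{-1}(U^1)$ containing $U$ then lies in $N'$, and hence in $N'_m$. So it coincides with $U$. ∎

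By the Riemann–Hurwitz formula, the degree of such a map $f:U\to U^1$ is the local degree at the critical point of $U$, or $1$ if there is none.

## §5. The area of a minimal Cantor set.

In §§5–6 the set $\Lambda$ is as in Theorem 1.2, so it is full, almost minimal and wild. We write $N$ and $b$ for the neighborhood and the number given by Lemma 4.5.

The next lemma is a variant of an argument of Kozlovski, Shen and van Strien [KSS, §8]. Let $V$ be a piece of depth $m\ge b$ meeting $\Lambda$. For each critical point $c\in\Lambda$, let $k(c)\ge1$ be the first positive time with $f^{k(c)}c\in V$. Let $R_c$ be the return domain of $V$ which contains $f^{k(c)}c$.

A piece $B$ of depth $m+p$ is *admissible of order $p$* if it meets $\Lambda$, if $B^p=V$, and if for every critical point $c$
$$c\in B^i,\ \ 0\le i<p\quad\Longrightarrow\quad p-i=k(c).$$
Each critical point then lies in at most one $B^i$ with $i<p$. So $f^p:B\to V$ is proper, of degree at most $d^{2d-2}$. The piece $V$ itself is admissible of order $0$.

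**Lemma 5.1.** *If $B$ is admissible of the largest possible order $p$, then $f^p(\Lambda\cap B)\subset\bigcup_cR_c$.*

**Proof.** Let $x\in\Lambda\cap B$. Let $R$ be the return domain of $V$ containing $f^px$, with return time $q$, and suppose that $R$ is none of the $R_c$. We show that $E=U_{m+p+q}(x)$ is admissible, which contradicts the choice of $p$.

Suppose $c\in E^i$ with $i<p$. Then $c\in B^i$, so $k(c)=p-i$ and $f^{k(c)}c\in E^p=R$. This has been excluded.

Suppose $c\in E^i=R^{i-p}$ with $p\le i<p+q$. Then Lemma 2.2 shows that $k(c)=p+q-i$, as required. ∎

**Lemma 5.2.** *For every $z\in\Lambda$ there are arbitrarily deep pieces $W\ni z$ and iterates $F$ of $f$ with the following properties. Each $F$ maps $W$ properly onto a piece $V$. The degree of $F:W\to V$ and the hyperbolic area of $F(\Lambda\cap W)$ in $V$ are bounded independently of $W$.*

**Proof.** Take the pieces $V_n$ of Lemma 2.4, and consider those $n\ge1$ for which $m_n\ge b$. If $B$ is admissible for $V_{n+2}$, let $W$ be the entry domain of $z$ to $B$. By Lemmas 2.1 and 2.2, the corresponding iterate
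$$W\to B\to V_{n+2}$$
is proper, with degree bounded in terms of $d$.

Suppose first that for some $n$ there are admissible pieces of arbitrarily large order. Then the pieces $W$ are arbitrarily deep. The image of $\Lambda\cap W$ lies in the fixed compact subset $\Lambda\cap V_{n+2}$ of $V_{n+2}$, and we are done.

Otherwise choose, for each $n$, a piece $B$ of the largest order. Let $F$ be the composition of the above map with $f^t:V_{n+2}\to V_n$, where $t=p_{n+1}+p_n$. Since $\operatorname{mult}_t(V_{n+2})\le4$, the degree of $F$ is still bounded. By Lemma 5.1,
$$F(\Lambda\cap W)\subset\bigcup_c\ \Lambda\cap(R_c)^t .$$

Let $q$ be the return time of $R_c$. Then $\operatorname{mult}_{q+t}(R_c)\le5$, and $q\ge2m_n$ by (2-1). Hence the piece $(R_c)^t\subset V_n$ has depth $m_n+q\ge2m_n$, and $\operatorname{mult}_{2m_n}\bigl((R_c)^t\bigr)\le5$. By Lemma 3.2 with $Z=\Lambda$, and by Lemma 3.1,
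$$\int_{\Lambda\cap(R_c)^t}\rho_{V_n}^2\le A\int_{(R_c)^t}\sigma_{m_n}^2\le A .$$
There are at most $2d-2$ such sets. Now let $n\to\infty$. ∎

**Proof of Theorem 1.2.1.** Suppose that $z\in\Lambda$ is a density point of $\Lambda$. By Lemma 2.1.3, the Density Lemma of the Appendix applies to the maps of Lemma 5.2. So $F(\Lambda\cap W)$ nearly fills a hyperbolic disk of any given radius in $V$, once $W$ is deep enough. This contradicts the bound on its hyperbolic area. ∎

## §6. One simple critical point.

Assume now that $c$ is the only critical point in $\Lambda$, and that it is simple. By Lemma 4.5.1 there is an $s\ge1$ with $\overline{P_{b+s}}\subset P_b$. Let
$$K=\{z:\ f^nz\in P_{b+s}\ \text{ for all } n\ge0\}.$$
Every orbit with $\omega(z)=\Lambda$ eventually lands in $K$.

For $z\in K$ and $j\ge0$, put $U=U_{b+j}(z)$, and let $\nu_j(z)$ be the number of the pieces $U^0,\dots,U^{j-1}$ which contain $c$. By Lemma 4.5.2, the map $f^j:U\to U^j$ is proper of degree $2^{\nu_j(z)}$.

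**Lemma 6.1.** *For almost every $z\in K$ we have $\sum_j2^{-\nu_j(z)}<\infty$.*

**Proof.** In each piece $V$ of $P_b$ choose a closed Jordan disk $\Delta_V\supset V\cap\overline{P_{b+s}}$. Let $\mu>0$ be the least modulus of the annuli $V\setminus\Delta_V$.

Let $z\in K$, $U=U_{b+j}(z)$ and $V=U^j$. The critical values of $f^j:U\to V$ lie in $\Lambda$, and hence in the interior of $\Delta_V$. So the preimage $\Delta\subset U$ of $\Delta_V$ is a disk, and $U\setminus\Delta$ is an annulus of modulus at least $\mu2^{-\nu_j(z)}$. Every piece $U'\subset U$ of depth $b+j+s$ which meets $K$ lies in $\Delta$. By (A-2),
$$\bigl(1+4\pi\mu\,2^{-\nu_j(z)}\bigr)\sum_{U'}\operatorname{area}U'\le\operatorname{area}U. \tag{6-1}$$

Fix $0\le a<s$. The product
$$\Pi_n(z)=\prod_{l<n}\bigl(1+4\pi\mu\,2^{-\nu_{a+ls}(z)}\bigr)$$
depends only on the piece $U_{b+a+ns}(z)$. By (6-1), the sum of $\Pi_n\cdot\operatorname{area}U$ over the pieces $U$ of that depth which meet $K$ does not increase with $n$. Hence $\int_K\Pi_n\le\operatorname{area}N$ for all $n$. So $\sum_l2^{-\nu_{a+ls}(z)}$ converges almost everywhere on $K$, for each $a$. ∎

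**Lemma 6.2.** *If $z\in K$ and $c\in\omega(z)$, then $\sum_j2^{-\nu_j(z)}=\infty$.*

**Proof.** First let $z=c$, and write $Q_j=U_{b+j}(c)$. For $p\ge1$ call $Q_{j+p}$ a *child* of $Q_j$ if $(Q_{j+p})^p=Q_j$ and the pieces $(Q_{j+p})^i$, $0<i<p$, do not contain $c$. In this case $\nu_{j+p}(c)=\nu_j(c)+1$. A piece is a child of at most one piece.

Suppose that $f^kc\in Q_j$ with $k\ge1$. Let $i<k$ be the largest index with $c\in(Q_{j+k})^i$. Then $(Q_{j+k})^i=Q_{j+k-i}$ is a child of $Q_j$, and it contains $f^ic$.

Assume that $Q_j$ has only one child $Q_{j+p}$. Then every such $k$ satisfies $k\ge p$ and $f^{k-p}c\in Q_{j+p}\subset Q_j$. Repeating this, we see that $k$ is a multiple of $p$, and that $f^{lp}c\in Q_{j+p}$ whenever $lp<k$. Since $k$ can be arbitrarily large, the itinerary of $c$ has period $p$. This is impossible.

So every $Q_j$ has at least two children. Therefore for each $g$ there are at least $2^g$ indices $j$ with $\nu_j(c)=g$, and the series diverges for $c$.

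For general $z$, let $k_j$ be the first time at which the orbit of $z$ enters $Q_j$. By Lemma 2.2, $\nu_{k_j+j}(z)=\nu_j(c)$. The indices $k_j+j$ are distinct, since $k_j$ is non-decreasing. So the series for $z$ dominates the series for $c$. ∎

**Proof of Theorem 1.2.2.** By the last two lemmas, the points $z\in K$ with $\omega(z)=\Lambda$ form a set of zero area. The same is true of all the iterated preimages of this set. ∎

## §7. Typical limit sets.

Take a countable base of open disks $\Delta$ on the sphere. Let $K_\Delta$ be the set of points of $J$ whose orbits avoid $\Delta$. It is closed and invariant. It has no interior, because the iterates of an open set meeting $J$ omit at most two points.

Let $\mathcal E$ be the set of points some iterate of which (possibly the point itself) belongs to some $K_\Delta$ without being a density point of it. Then $\mathcal E$ has zero area.

Fix $z\in J\setminus\mathcal E$ such that $\Lambda=\omega(z)$ is full, and write $z_n=f^nz$. Given a disk neighborhood $N$ of $\Lambda$, we may replace $z$ by an iterate so that its whole orbit lies in any prescribed neighborhood of $\Lambda$ within $N$.

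**Lemma 7.1.** *There is no $r>0$ for which one can find arbitrarily large $n$ and proper maps $f^n:W\to V$ of bounded degree between simply connected domains, with*
$$z\in W\subset N_n,\qquad B(z_n,r)\subset V\subset N .$$

**Proof.** The orbit of $z$ is not dense, so $z$ is a density point of some $K_\Delta$. If such maps exist, the Density Lemma applies to them, by Lemma 2.1.3. The disk $B(z_n,r/2)$ has bounded hyperbolic radius in $V$, and $\rho_V$ is bounded below since $N$ is bounded. Hence the area of $B(z_n,r/2)\setminus K_\Delta$ tends to zero. Passing to a subsequence along which $z_n$ converges, we find a disk contained in $K_\Delta$. This is impossible. ∎

**Lemma 7.2.** *The set $\Lambda$ is almost minimal.*

**Proof.** Otherwise the orbit of some $x\in\Lambda$ misses a non-empty open and closed subset of $\Lambda$. If $N$ is small enough, it has a component $V$ which meets $\Lambda$ and misses the orbit of $x$. Take $N'$ and $\chi$ as in §4. We may assume that the orbit of $z$ lies in $N'$, at distance at least $\epsilon>0$ from $\partial N'$.

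The orbit of $z$ visits $V$ infinitely often. Since it accumulates at $x$, the gaps between the visits are unbounded. So it enters return domains $R$ of $V$ with arbitrarily large return time. Let $L$ be the entry domain of $z$ to such an $R$, and let $n$ be the depth of $L$. By Lemma 2.2,
$$\operatorname{mult}_n(L)\le2 .$$

Let $C\ni z_i$ be a continuum with $f^k(C)\subset\overline{N'}$ for $0\le k\le n-i$. Then $C\subset L^i$, and $\operatorname{cap}(f^{n-i}C,V)\le\int|\nabla\chi|^2$. By Lemma 4.1, $\operatorname{cap}(C,L^i)\le A$. By Lemma 4.3 there is an $s$, independent of $R$, such that
$$n-i\ge s\quad\Longrightarrow\quad\operatorname{diam}C<\epsilon. \tag{7-1}$$

Let $W_i$ be the component of $f^{-(n-i)}B(z_n,r)$ containing $z_i$. Choose $r>0$, independently of $n$, so small that $W_i\subset N'$ whenever $n-i<s$.

We claim that $W_i\subset N'$ for all $i\le n$. If not, take the largest $i$ for which this fails. Then $n-i\ge s$, and $W_i$ contains a path $C\subset\overline{N'}$ from $z_i$ to $\partial N'$. Its next $n-i$ iterates lie in $W_{i+1},\dots,W_n$, and hence in $N'$. But $\operatorname{diam}C\ge\epsilon$, contrary to (7-1).

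Thus $W_0\subset L$. The domains $W_i$ are simply connected, by the argument of Lemma 2.1.1. The proper map $f^n:W_0\to B(z_n,r)$ has degree at most $D(2)$. Since $n$ is arbitrarily large, this contradicts Lemma 7.1. ∎

**Proof of Theorem 1.1.** Let $z\in J\setminus\mathcal E$, and let $\Lambda=\omega(z)$ be full and wild. By Lemmas 7.2 and 4.5 it is a minimal Cantor set. By Theorem 1.2.1 it has zero area.

Suppose that $\Lambda$ contains no critical point. Take $N$ and $b$ from Lemma 4.5, and choose $s\ge1$ with $\overline{P_{b+s}}\subset P_b$. We may assume that the orbit of $z$ stays in $P_{b+s}$. The maps $f^n:U_{b+n}(z)\to U_b(z_n)$ are then conformal isomorphisms, and $z_n$ stays a definite distance away from $\partial U_b(z_n)$. This contradicts Lemma 7.1.

So $\Lambda$ contains a critical point $c$, and $\Lambda=\omega(c)$ by minimality. This leaves finitely many possibilities for $\Lambda$. By Theorem 1.2.2, those which contain just one critical point, counted with multiplicity, occur only for a set of points $z$ of zero area. Finally, distinct minimal sets are disjoint, and $f$ has $2d-2$ critical points counted with multiplicity. ∎

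**Proof of Corollary 1.3.** Let $\mathcal P$ be the closure of the forward orbits of the critical values. By [L1] (see [Mc, Theorem 3.9]), either $J$ is the sphere and $f$ is ergodic, or $\omega(z)\subset\mathcal P\cap J$ for almost every $z\in J$. Assume the latter.

By the classification of Fatou components, $\mathcal P\cap J$ is the union of the sets $\omega(c)$ for critical points $c\in J$ and of a countable set. A compact set which is a countable union of closed totally disconnected sets is totally disconnected. Hence $\omega(z)$ is totally disconnected for almost every $z\in J$.

The critical points in a minimal set are recurrent and have the same limit set. So the hypotheses and Theorem 1.1 show that $\omega(z)$ is tame for almost every $z\in J$. It is not an adding machine: being uncountable it would meet some $\omega(c)$, and being minimal it would lie in it. So it is a cycle.

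An orbit in $J$ which converges to a cycle must land on it. This is clear for a repelling cycle, follows from the Leau–Fatou flower theorem for a parabolic one, and is a theorem of Pérez-Marco [PM] for a Cremer cycle. Only countably many points land on cycles. Hence $J$ has zero area. ∎

## Appendix. Capacity and density.

Let $U\subset\mathbf C$ be a bounded simply connected domain, and let $C\subset U$ be a continuum. A *test function* for $(C,U)$ is a Lipschitz function with values in $[0,1]$ and compact support in $U$, equal to $1$ on $C$. The *capacity* $\operatorname{cap}(C,U)$ is the infimum of $\int|\nabla u|^2$ over all test functions $u$. It is zero if $C$ is a point.

Otherwise the component of $U\setminus C$ adjacent to $\partial U$ is an annulus of modulus $1/\operatorname{cap}(C,U)$. The *potential* is the harmonic function on this annulus with boundary values $1$ on $C$ and $0$ on $\partial U$. Its Dirichlet integral is $\operatorname{cap}(C,U)$, and its level sets are Jordan curves surrounding $C$. Teichmüller's modulus estimate gives, for some function $\delta(K)>0$,
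$$\operatorname{cap}(C,U)\le K\quad\Longrightarrow\quad\operatorname{dist}(C,\partial U)\ge\delta(K)\operatorname{diam}C. \tag{A-1}$$
For all this see [A, Ch. 4].

If $\Delta\subset U$ is a closed disk, then McMullen's inequality ([BH, §5.4], [L2, Lemma 2]) states that
$$\bigl(1+4\pi\operatorname{mod}(U\setminus\Delta)\bigr)\operatorname{area}\Delta\le\operatorname{area}U. \tag{A-2}$$

**Density Lemma.** *Let $z$ be a density point of a closed set $E$. Let $F_j:W_j\to V_j$ be proper holomorphic maps of bounded degree between bounded simply connected domains, with $z\in W_j$ and $\operatorname{dist}(z,\partial W_j)\to0$. Fix $R>0$, and let $B_j$ be the hyperbolic disk in $V_j$ of radius $R$ about $F_j(z)$. Then the hyperbolic area of $B_j\setminus F_j(E\cap W_j)$ tends to zero.*

**Proof.** Take Riemann maps $\phi_j:\mathbf D\to W_j$ and $\psi_j:\mathbf D\to V_j$ sending $0$ to $z$ and to $F_j(z)$. Then $B_j=\psi_j(\mathbf D_t)$, where $t<1$ depends only on $R$.

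The maps $g_j=\psi_j^{-1}\circ F_j\circ\phi_j$ are Blaschke products of bounded degree which fix $0$. Every limit of such maps is a non-constant finite Blaschke product, and so maps $\mathbf D$ onto itself. Hence there is an $r<1$ with $g_j(\mathbf D_r)\supset\mathbf D_t$ for all $j$.

By the Koebe theorems, the maps $\phi_j$ have bounded distortion on $\mathbf D_r$, and $\phi_j'(0)\to0$. So the area of $\mathbf D_r\setminus\phi_j^{-1}(E)$ tends to zero. Since $|g_j'|\le1/(1-r^2)$ on $\mathbf D_r$, the same holds for the image of this set under $g_j$. That image contains $\psi_j^{-1}\bigl(B_j\setminus F_j(E\cap W_j)\bigr)$. ∎
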